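\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Harmonic measure and solid angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all bounded smooth domains in $\RR^d$ whose harmonic measure at a point $P$ equals the normalized solid angle seen from another point $Q$. They form a nested family, indexed by the geometric mean $R$ of the distances from $Q$ to the boundary, and such a domain exists if and only if
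\[
R>|P-Q|\exp\Big(1+\frac12+\dots+\frac1{d-2}\Big).
\]
The domains have real-analytic boundary. They are strictly convex for large $R$ and non-convex near the threshold. In the plane they are bounded by lima\c{c}ons, and they are convex exactly when $R\ge(2+\sqrt3)|P-Q|$. This answers two questions listed as unsolved in a problem collection at KTH. The classification extends to convex combinations of harmonic measures at finitely many points. For $d\ge3$ the proof integrates the Green's function along the rays from $Q$, which leads to an obstacle problem on a cylinder.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and statement of the problem}

\subsubsection*{Harmonic measure and angles in the plane}
Seen from the center of a disc, the harmonic measure of a boundary arc is the angle that the arc subtends, divided by $2\pi$. No other smooth convex domain has a point with this property. The situation changes if harmonic measure is taken at one point $P$ and angles are measured at another point $Q$. There are then smooth convex domains, other than discs, for which the two measures agree. Both facts are set as problems in \cite{KTH}, where they are followed by two questions marked as unsolved.
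\begin{itemize}
\item[(a)] What are all the planar domains of the second kind?
\item[(b)] Is there an analogous convex domain in $\RR^3$?
\end{itemize}
The same collection asks for the planar domains in which the angle at $Q$ is a linear combination of harmonic measures at finitely many points. In this paper we answer (a) and (b), and we carry out the classification asked for in (a) in every dimension.

\subsubsection*{Balanced domains}
We place $Q$ at the origin. Let $S$ be the unit sphere in $\RR^d$, let $c_d$ be its area, and let $\sigma$ be the uniform probability measure on $S$. For a bounded domain $D\ni0$ with $C^2$ boundary and outward unit normal $n$, the \emph{angle measure} on $\partial D$ is
\[
d\alpha_D=\frac{x\cdot n}{c_d|x|^d}\,d\mathcal H^{d-1}.
\]
Its total mass is $1$. If $D$ is convex, or just star-shaped with respect to $0$, then $\alpha_D(E)$ is the $\sigma$-measure of the radial projection of $E$. The \emph{mean radius} of $D$ is
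\[
R(D):=\exp\int_{\partial D}\log|x|\,d\alpha_D(x).
\]
By a \emph{source measure} we mean a measure $\mu=\sum_{j=1}^m a_j\delta_{P_j}$ with $P_j\ne0$, $a_j>0$ and $\sum a_j=1$. If all $P_j$ lie in $D$ we write $\omega_{D,\mu}=\sum a_j\omega_D(P_j,\cdot)$, where $\omega_D$ is harmonic measure.

\begin{df}[Balanced domain]
A bounded domain $D$ with $C^2$ boundary is \emph{balanced} for $\mu$ if it contains $0,P_1,\dots,P_m$ and $\omega_{D,\mu}=\alpha_D$.
\end{df}

No convexity, symmetry or topological condition is imposed on $D$.

\subsection{Balanced domains in space}
Let $d\ge3$ and put $k=d-2$. For $\theta,\eta\in S$ define
\begin{equation}\label{eq:g}
g(\theta,\eta):=\int_0^\infty\big(|r\theta-\eta|^{-k}-\max(r,1)^{-k}\big)r^{k-1}\,dr.
\end{equation}
This function is lower semicontinuous, and it is finite for $\theta\ne\eta$. The \emph{critical radius} $R_*$ of $\mu$ is given by
\begin{equation}\label{eq:Rstar}
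\log R_*:=\max_{\theta\in S}\sum_{j=1}^m a_j\Big(\log|P_j|-g\big(\theta,P_j/|P_j|\big)\Big).
\end{equation}

\begin{thm}[Classification]\label{thm:main}
Let $d\ge3$ and let $\mu$ be a source measure. A balanced domain of mean radius $R$ exists if and only if $R>R_*$, and it is then unique. This domain $D_R$ is star-shaped with respect to $0$, it has real-analytic boundary, and it increases with $R$.
\end{thm}

The proof is given in Sections~\ref{sec:unique} and~\ref{sec:exist}. By uniqueness $D_R$ is invariant under every orthogonal map that preserves $\mu$. For a single source it is therefore a solid of revolution. In that case we will see in Section~\ref{sec:one} that
\begin{equation}\label{eq:one}
R_*=|P|\exp\Big(\sum_{i=1}^{d-2}\frac1i\Big).
\end{equation}
In $\RR^3$ the condition for existence is thus $R>e|P|$.

The next theorem, proved in Section~\ref{sec:convex}, answers question (b) in the affirmative.

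\begin{thm}[Convexity]\label{thm:convex}
Let $\bar P=\sum a_jP_j$. As $R\to\infty$, the radial function of $D_R$ is
\[
\theta\mapsto R+d\,(\theta\cdot\bar P)+O(1/R),
\]
with the error measured in $C^2(S)$. In particular $D_R$ is strictly convex for all large $R$. On the other hand, $D_R$ is not convex when $R$ is sufficiently close to $R_*$.
\end{thm}

\begin{rem}
We do not prove that the values of $R$ for which $D_R$ is convex form a half-line when $d\ge3$.
\end{rem}

\subsection{Balanced domains in the plane}
In the plane there are explicit formulas, and we can allow any Jordan domain and weights of either sign. The angle subtended at $0$ by a positively oriented boundary arc $J$ is understood as the increment $\Delta_J\arg$ of the argument along $J$.

\begin{thm}[Planar domains]\label{thm:plane}
Let $D\ni0$ be a Jordan domain and let $F:\DD\to D$ be a conformal bijection with $F(0)=0$. Let $P_j=F(z_j)$ and $a_j\in\RR$ for $j=1,\dots,m$. Then
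\begin{equation}\label{eq:arc}
\frac1{2\pi}\Delta_J\arg=\sum_{j=1}^m a_j\omega_D(P_j,J)\qquad\text{for every arc }J\subset\partial D
\end{equation}
if and only if $\sum a_j=1$ and, for some constant $C\neq0$,
\begin{equation}\label{eq:F}
F(z)=Cz\prod_{j=1}^m(1-\bar z_jz)^{-2a_j}.
\end{equation}
For positive weights with sum $1$, every choice of $z_j\in\DD$ in \eqref{eq:F} gives such a domain.
\end{thm}

The case of one source answers question (a).

\begin{cor}\label{cor:limacon}
Let $d=2$ and $\mu=\delta_P$, and normalize by a rotation and a dilation so that $P=1$. The balanced domains are exactly those bounded by the lima\c{c}ons
\[
r=R+R^{-1}+2\cos t,\qquad R>1,
\]
in polar coordinates $(r,t)$. The number $R$ is the mean radius, and the domain is convex if and only if $R\ge2+\sqrt3$.
\end{cor}

Thus \eqref{eq:one} also gives the threshold for $d=2$, where the sum is empty. The planar results are proved in Sections~\ref{sec:plane} and~\ref{sec:limacon}.

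\subsection{Further remarks}

\paragraph{Stationary droplets.} Let fluid be injected into $D$ at the points $P_j$ with rates $a_j$, and let the boundary move by the Hele-Shaw law together with an inward radial drift of the same total flux. The normal velocity is then the density of $\omega_{D,\mu}-\alpha_D$, so the balanced domains are the droplets that stay at rest. For planar Hele-Shaw flows in external potential fields, treated by conformal mapping, see \cite{EEK}.

\paragraph{Earlier methods.} Integrating the unknown function in one direction, so that a free boundary problem becomes an obstacle problem, is an idea of Baiocchi \cite{Bai} from the theory of dams. Lipschitz regularity of the free boundary in that setting is due to Alt \cite{Alt}. Obstacle problems were applied to quadrature domains and Hele-Shaw flow by Sakai \cite{Sak} and Gustafsson \cite{Gus}. Here the integration is along rays, and all the rays meet at $Q$. The limit of the integrated function at $Q$ turns out to be determined by $\mu$ up to one additive constant. This constant accounts for the parameter $R$, and positivity of the limit accounts for the threshold $R_*$. For positive weights, \eqref{eq:F} is a case of the classical representation of starlike maps, see \cite{Dur}.

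\section{Preliminaries}
In this section and the next, $d\ge3$ and $k=d-2$.

\subsection{Potentials}
For a probability measure $\nu$ of compact support let
\[
N_\nu(x):=\frac1k\int|x-\xi|^{-k}\,d\nu(\xi),
\]
so that $\Delta N_\nu=-c_d\nu$. By Newton's theorem,
\begin{equation}\label{eq:newton}
\int_S N_\nu(r\theta)\,d\sigma(\theta)=\frac1k\int\max(r,|\xi|)^{-k}\,d\nu(\xi).
\end{equation}
Let $D$ be a bounded $C^2$ domain that contains the sources. The Green potential of $\mu$, extended by zero outside $D$, is
\[
G=G_{D,\mu}=N_\mu-N_{\omega_{D,\mu}}.
\]
The potential $N_{\omega_{D,\mu}}$ is bounded and continuous. The measure $\omega_{D,\mu}$ has the continuous density $-\partial_nG/c_d$, which is positive by Hopf's lemma.

It follows that $x\cdot n>0$ on the whole boundary of a balanced domain. A ray from $0$ can then only cross $\partial D$ outwards, so it crosses exactly once. Hence
\begin{equation}\label{eq:graph}
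D=\{0\}\cup\{e^y\theta:\ \theta\in S,\ y<\rho(\theta)\}
\end{equation}
for some $\rho\in C^2(S)$, and $\log R(D)=\int\rho\,d\sigma$.

\subsection{Cylindrical coordinates}
We identify $\RR^d\setminus\{0\}$ with $\RR\times S$ through $x=e^y\theta$, and we write $P_j=e^{y_j}\theta_j$. Functions on the cylinder are regarded as distributions by means of the volume element $c_d\,dy\,d\sigma=e^{-dy}dx$. Let
\[
\LL:=\partial_y^2-k\partial_y+\Delta_S.
\]
Then $\LL(e^{ky}f)=e^{dy}\Delta f$. In particular, if $\Delta f$ is a measure, then $\LL(e^{ky}f)$ is the same measure, carried over to the cylinder. The operator $\LL$ satisfies the maximum principle, and it commutes with translations in $y$ and with rotations of $S$. For a smooth domain of the form \eqref{eq:graph} we have
\begin{equation}\label{eq:alpha}
c_d\,\alpha_D=\partial_y\one_{\{y>\rho\}}.
\end{equation}

Put
\[
V(y,\theta):=e^{ky}N_\mu(e^y\theta)=\frac1k\sum_j a_j|\theta-e^{-y}P_j|^{-k}.
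\]
Then $\LL V=-c_d\mu$, and $V-1/k$ and all its derivatives are $O(e^{-y})$ as $y\to+\infty$. For $R>0$ we define
\begin{equation}\label{eq:W}
W_R(y,\theta):=\frac{\log R-y}{k}-\frac1{k^2}+\int_y^\infty\Big(V(s,\theta)-\frac1k\Big)ds.
\end{equation}
Let $\ell_j$ be the half-line $(-\infty,y_j]\times\{\theta_j\}$, and let $\Lambda$ be the sum over $j$ of $c_da_j$ times length measure on $\ell_j$. Note that $\partial_y\Lambda=-c_d\mu$.

\begin{lemma}\label{lem:W}
The function $W_R$ is continuous with values in $(-\infty,+\infty]$. It is infinite on $\bigcup\ell_j$ and smooth elsewhere. Moreover:
\begin{itemize}
\item[(i)] $\partial_yW_R=-V$ and $\LL W_R=1-\Lambda$.
\item[(ii)] For $y>\max y_j$, the mean of $W_R(y,\cdot)$ is $(\log R-y)/k-1/k^2$.
\item[(iii)] As $y\to-\infty$, the function $W_R(y,\theta)$ increases to a limit $W_R(-\infty,\theta)$, and
\[
\min_{\theta\in S}W_R(-\infty,\theta)=\frac1k\log\frac R{R_*}.
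\]
\end{itemize}
\end{lemma}

\begin{proof}
Near $s=y_j$ the function $V(s,\theta_j)$ is comparable to $|s-y_j|^{-k}$, which is not integrable on either side of $y_j$. So $W_R=+\infty$ on $\ell_j$, and continuity there follows from Fatou's lemma. Smoothness elsewhere is clear. Part (i) follows by integrating $\LL V=-c_d\mu$ in $y$ and using $\LL(-y/k)=1$. Part (ii) follows from \eqref{eq:newton}.

For (iii), add and subtract $k^{-1}\sum a_j\min(1,e^{k(s-y_j)})$ under the integral in \eqref{eq:W}. The substitution $r=e^{s-y_j}$ gives
\[
\int_{-\infty}^\infty\Big(|\theta-e^{-s}P_j|^{-k}-\min(1,e^{k(s-y_j)})\Big)ds=g(\theta,\theta_j),
\]
while
\[
\int_y^\infty\Big(\min(1,e^{k(s-y_j)})-1\Big)ds=\frac1k+y-y_j+o(1)\qquad\text{as }y\to-\infty.
\]
Therefore $kW_R(-\infty,\theta)=\log R-\sum a_j(y_j-g(\theta,\theta_j))$. Now use \eqref{eq:Rstar}.
\end{proof}

\subsection{The obstacle problem}
We need two standard results. For the first, see \cite{Caf98} and \cite[Chapter 1]{Fri}.

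\begin{lemma}\label{lem:obstacle}
Let $\psi$ be a continuous function on a domain in $\RR^d$, and suppose that $\psi$ has a superharmonic majorant. Then it has a least superharmonic majorant $h$. The function $h$ is continuous, and it is harmonic on $\{h>\psi\}$. On any open set where $\psi$ is smooth, $h$ is locally $C^{1,1}$ and $\Delta h=\one_{\{h=\psi\}}\Delta\psi$ almost everywhere.
\end{lemma}

Multiplication by $e^{ky}$ turns this into the same statement for $\LL$ on the cylinder. The second result combines theorems of Caffarelli \cite{Caf77} and of Kinderlehrer and Nirenberg \cite{KN}. See also \cite[Chapter 2]{Fri}.

\begin{lemma}\label{lem:regular}
Let $u\ge0$ be a $C^{1,1}$ solution of $\Delta u=f\one_{\{u>0\}}$ near a point $x_0\in\partial\{u>0\}$, where $f$ is positive and real-analytic. If $\{u=0\}$ has positive lower Lebesgue density at $x_0$, then $\partial\{u>0\}$ is a real-analytic hypersurface near $x_0$.
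\end{lemma}

\section{Balanced domains in space}

\subsection{Necessity and uniqueness}\label{sec:unique}
We first compute the integral of the Green potential of a balanced domain along rays.

\begin{prop}\label{prop:transform}
Let $D$ be balanced with mean radius $R$, and let $\rho$ be as in \eqref{eq:graph}. Then
\begin{equation}\label{eq:transform}
w_D(y,\theta):=\int_y^\infty e^{ks}G(e^s\theta)\,ds=W_R(y,\theta)+v_D(y,\theta),
\end{equation}
where $v_D$ is continuous, $0\le v_D\le Ce^{ky}$, and $\LL v_D=-\one_{\{y>\rho\}}$. Consequently
\begin{equation}\label{eq:threshold}
\frac1k\log\frac R{R_*}=\min_{\theta\in S}\int_0^\infty G(r\theta)r^{k-1}\,dr>0.
\end{equation}
\end{prop}

\begin{proof}
The function $H=N_{\alpha_D}=N_\mu-G$ is positive, bounded and continuous, and it is smooth near $0$. Define
\[
v_D(y,\theta):=\int_{-\infty}^y e^{ks}H(e^s\theta)\,ds.
\]
Then $v_D$ is continuous and $0\le v_D\le Ce^{ky}$. By \eqref{eq:alpha} we have $\LL(e^{ky}H)=-\partial_y\one_{\{y>\rho\}}$. Integration from $-\infty$ gives $\LL v_D=-\one_{\{y>\rho\}}$.

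Let $w=W_R+v_D$. Then $\partial_yw=-e^{ky}G$. On $\{y>\max\rho\}$ the function $w$ is therefore independent of $y$, and it satisfies $\LL w=0$ there. A harmonic function on $S$ is constant, so $w$ is constant on this set. By \eqref{eq:newton}, the mean of $v_D(y,\cdot)$ for $y>\max\rho$ is
\[
\frac1k\int_{\partial D}\int_{-\infty}^y\min\big(1,e^{ks}|\xi|^{-k}\big)\,ds\,d\alpha_D(\xi)=\frac1{k^2}+\frac{y-\log R}{k}.
\]
Together with Lemma~\ref{lem:W}(ii), this shows that the constant is $0$, and \eqref{eq:transform} follows. Letting $y\to-\infty$ and applying Lemma~\ref{lem:W}(iii) gives the equality in \eqref{eq:threshold}. The minimum is attained, and it is positive because $G>0$ in $D$.
\end{proof}

\begin{prop}[Comparison]\label{prop:compare}
If $D^1$ and $D^2$ are balanced for $\mu$ and $R(D^1)\le R(D^2)$, then $D^1\subset D^2$.
\end{prop}

\begin{proof}
We use the subscripts $1$ and $2$ for the objects attached to the two domains. The function
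\[
\phi:=v_1-v_2+\frac1k\log\frac{R_1}{R_2}
\]
is continuous, and it equals $w_1-w_2$ off the half-lines $\ell_j$. It vanishes for large $y$, and it tends uniformly to a non-positive constant as $y\to-\infty$.

A point at which $\phi>0$ either lies on some $\ell_j$ or satisfies $w_1>w_2\ge0$. In both cases $y<\rho_1$. Hence $\LL\phi=\one_{\{y>\rho_2\}}\ge0$ on $\{\phi>0\}$. For $\delta>0$ the set $\{\phi>\delta\}$ is bounded, so it is empty by the maximum principle. Thus $w_1\le w_2$. Since $\{w_i>0\}=\{y<\rho_i\}$, we conclude that $\rho_1\le\rho_2$.
\end{proof}

\subsection{Obstacle problem and existence: Proof of Theorem~\ref{thm:main}}\label{sec:exist}
Fix $R>R_*$ and write $W=W_R$. Choose $\epsilon_0$ with $0<\epsilon_0<k^{-1}\log(R/R_*)$. By Lemma~\ref{lem:W}(iii), the open sets $\{\theta:W(y,\theta)>\epsilon_0\}$ increase to $S$ as $y\to-\infty$. By compactness there is an $M$ such that
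\begin{equation}\label{eq:positive}
W>\epsilon_0\qquad\text{for }y\le-M.
\end{equation}
This is the only use of the assumption $R>R_*$.

Our barriers are the $C^{1,1}$ functions
\[
b(y):=\begin{cases}e^{ky}/k^2,&y\le0,\\ y/k+1/k^2,&y\ge0,\end{cases}
\qquad\qquad
\beta(y):=b(y)-\frac yk-\frac1{k^2}.
\]
They satisfy $b>0$, $\beta\ge0$, $\LL b=-\one_{\{y>0\}}$ and $\LL\beta=\one_{\{y<0\}}$. For $y\ge-M$ we have $-W\le y/k+C$. In view of \eqref{eq:positive}, the function $b(y-y_0)$ is therefore an $\LL$-superharmonic majorant of the continuous obstacle $\max(-W,0)$, provided that $y_0$ is sufficiently negative.

Let $v$ be the least $\LL$-superharmonic majorant of this obstacle, and set
\[
w:=W+v\ge0.
\]
The obstacle is not identically zero, so $v>0$ everywhere. The contact set thus lies in $\{W<0\}$, where the obstacle is smooth, and it coincides with $\{w=0\}$. By Lemma~\ref{lem:obstacle}, $v$ is locally $C^{1,1}$ and
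\begin{equation}\label{eq:w}
0<v\le b(y-y_0),\qquad \LL v=-\one_{\{w=0\}},\qquad \LL w=\one_{\{w>0\}}-\Lambda.
\end{equation}
Let $\Omega=\{w>0\}$. This open set contains $\{y\le-M\}$ and the half-lines $\ell_j$. We describe it in two steps.

\begin{lemma}\label{lem:subgraph}
There is a bounded function $\rho$ on $S$ such that $\Omega=\{y<\rho(\theta)\}$. Moreover, $U:=V-\partial_yv$ is positive in $\Omega$.
\end{lemma}

\begin{proof}
Let $Y=1+\max y_j$. By \eqref{eq:w}, $w$ is bounded on $\{y\ge Y\}$. Since $\beta(y)\to\infty$ as $y\to-\infty$, we can choose $Y'>Y$ so that $w\le\beta(Y-Y')$ on $\{y=Y\}$. For $\epsilon>0$ put
\[
\phi:=w-\beta(y-Y')-\epsilon e^{ky}.
\]
The set $\{y>Y,\ \phi>0\}$ is bounded, and $\phi$ vanishes on its boundary. On this set $w>0$, so $\LL\phi\ge0$. Hence the set is empty. Letting $\epsilon\to0$, we find that $w=0$ for $y\ge Y'$.

Next let $h>0$ and consider
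\[
\tilde v(y,\theta):=v(y-h,\theta)+\int_{y-h}^yV(s,\theta)\,ds.
\]
Both $v$ and $V$ are positive and $\LL$-superharmonic, and so the same is true of $\tilde v$. We also have $W(y,\theta)+\tilde v(y,\theta)=w(y-h,\theta)\ge0$. Minimality of $v$ gives $\tilde v\ge v$, which says that $w(y-h,\theta)\ge w(y,\theta)$. It follows that $\Omega=\{y<\rho\}$ with $-M\le\rho\le Y'$.

In particular $\Omega$ is connected. In $\Omega$ we have $\LL U=-c_d\mu$, and $U=-\partial_yw\ge0$ off the half-lines. The strong maximum principle gives $U>0$ in $\Omega$.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
The function $\rho$ is Lipschitz.
\end{lemma}

\begin{proof}
The set $A=\{0<w<\epsilon_0\}$ has compact closure, and this closure does not meet any $\ell_j$. Let $X$ be one of the rotation fields $x_p\partial_q-x_q\partial_p$. Since $\LL w=1$ in $A$, the functions $Xw$ and $U=-\partial_yw$ are $\LL$-harmonic in $A$. They are continuous on $\overline A$.

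At a point of $\partial A$ where $w=0$, both functions vanish, because $w$ is $C^1$ and has a minimum there. The rest of $\partial A$ lies in $\{w=\epsilon_0\}$. This is a compact subset of $\Omega$, so $U$ has a positive lower bound on it. Hence $|Xw|\le CU$ on $\partial A$, and by the maximum principle also in $A$. The rotation fields span the tangent spaces of $S$, so
\[
|\nabla_Sw|\le C'|\partial_yw|\qquad\text{in }A.
\]
For $0<\delta<\epsilon_0$, each line $\RR\times\{\theta\}$ meets $\{w=\delta\}$ in exactly one point, say at $y=\rho_\delta(\theta)$. The implicit function theorem gives $|\nabla_S\rho_\delta|\le C'$. Finally, $\rho_\delta\to\rho$ pointwise as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity of $R>R_*$ is \eqref{eq:threshold}. Uniqueness and monotonicity follow from Proposition~\ref{prop:compare}.

For existence, let $R>R_*$ and define $D$ by \eqref{eq:graph}, with $\rho$ from Lemma~\ref{lem:subgraph}. This is a bounded star-shaped domain containing the sources. Near $\partial D$ the function $u=|x|^{-k}w$ satisfies
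\[
\Delta u=|x|^{-d}\one_{\{u>0\}}.
\]
By Lemma~\ref{lem:lipschitz}, the set $\{u=0\}$ has positive lower density at each point of $\partial D$. So $\partial D$ is real-analytic by Lemma~\ref{lem:regular}.

The function $h=|x|^{-k}v$ is harmonic in $D\setminus\{0\}$. It is bounded near $0$ by \eqref{eq:w}, so it extends harmonically to $D$. Now
\[
|x|^{-k}U=N_\mu-(kh+x\cdot\nabla h).
\]
The expression in parentheses is harmonic in $D$. The left-hand side is continuous away from the sources and vanishes outside $D$. Therefore $|x|^{-k}U=G_{D,\mu}$, and so
\[
\LL U=c_d(\omega_{D,\mu}-\mu).
\]
If we instead apply $-\partial_y$ to the last equation in \eqref{eq:w} and use \eqref{eq:alpha}, we get
\[
\LL U=c_d(\alpha_D-\mu).
\]
Hence $D$ is balanced.

It remains to identify the mean radius. We have $w=\int_y^\infty U\,ds=w_D$, so Proposition~\ref{prop:transform} gives $W_R+v=W_{R(D)}+v_D$. Thus $k^{-1}\log(R/R(D))=v_D-v$. The right-hand side tends to $0$ as $y\to-\infty$, and so $R(D)=R$.
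\end{proof}

\subsection{Convexity: Proof of Theorem~\ref{thm:convex}}\label{sec:convex}

\subsubsection*{Large mean radius}
Let $\mu_\epsilon=\sum a_j\delta_{\epsilon P_j}$, and let $C_0^{i,1/2}$ be the space of functions in $C^{i,1/2}(S)$ with mean zero. For $(\rho,\epsilon)$ near the origin of $C^{2,1/2}_0\times\RR$, let $D(\rho)$ be the domain \eqref{eq:graph}. Let $1+\Phi(\rho,\epsilon)$ be the density, with respect to $\sigma$, of the radial projection of $\omega_{D(\rho),\mu_\epsilon}$. Explicitly,
\begin{equation}\label{eq:Phi}
1+\Phi(\rho,\epsilon)(\theta)=-\frac{|x|^d}{x\cdot n}\,\partial_nG_{D(\rho),\mu_\epsilon}(x),\qquad x=e^{\rho(\theta)}\theta.
\end{equation}

The map $\Phi$ is smooth with values in $C_0^{1,1/2}$. To see this, take a bounded linear operator $E$ that extends functions from $S$ to the closed unit ball, with $E\rho=0$ on $\{|x|\le1/2\}$. Pull back the Dirichlet problem for the harmonic function $G-N_{\mu_\epsilon}$ by the diffeomorphism $x\mapsto e^{E\rho(x)}x$. The coefficients and the boundary data depend smoothly on $(\rho,\epsilon)$. By Schauder theory \cite[Chapter 6]{GT}, so does the solution in $C^{2,1/2}$.

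We have $\Phi(0,0)=0$. Let $f\in C_0^{2,1/2}$ and let $\tilde f$ be its harmonic extension to the ball. Differentiating the boundary condition $G=0$ gives
\[
\frac{d}{dt}\Big|_{t=0}G_{D(tf),\delta_0}=\tilde f.
\]
The singular part $|x|^{-k}/k$ contributes exactly $1$ to \eqref{eq:Phi} for every $\rho$, and the regular part is constant when $t=0$. Hence
\[
\partial_\rho\Phi(0,0)f=-\partial_n\tilde f.
\]
This operator is an isomorphism from $C_0^{2,1/2}$ to $C_0^{1,1/2}$, by the solvability of the Neumann problem in the ball. The Poisson kernel $(1-\epsilon^2|P_j|^2)|\theta-\epsilon P_j|^{-d}$ gives $\partial_\epsilon\Phi(0,0)=d\,(\theta\cdot\bar P)$.

For a linear function $f$ we have $\partial_n\tilde f=f$. The implicit function theorem therefore provides solutions of $\Phi(\rho_\epsilon,\epsilon)=0$ with
\[
\rho_\epsilon=\epsilon d\,(\theta\cdot\bar P)+O(\epsilon^2)\qquad\text{in }C^{2,1/2}_0.
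\]
For $\epsilon=1/R$, the dilated domain $R\,D(\rho_\epsilon)$ is balanced for $\mu$ and has mean radius $R$. By uniqueness it is $D_R$, and the expansion follows. Since $R^{-1}\partial D_R$ converges to $S$ in $C^2$, all its principal curvatures are positive for large $R$.

\subsubsection*{Mean radius near the threshold}
Suppose that $D=D_R$ is convex. We bound $\log(R/R_*)$ from below by a positive constant that depends only on $\mu$ and $d$.

Let $\delta e$, with $e\in S$, be a point of $\partial D$ nearest to $0$. Then $D\subset\{x\cdot e<\delta\}$. Every ray whose direction satisfies $\theta\cdot e\ge1/2$ thus leaves $D$ within distance $2\delta$ of the origin. Comparison with the superharmonic function $\min(1,(2\delta/|x|)^k)$ gives
\[
\sigma\{\theta\cdot e\ge1/2\}\le\alpha_D\big(\overline B(0,2\delta)\big)=\omega_{D,\mu}\big(\overline B(0,2\delta)\big)\le\max_j\Big(\frac{2\delta}{|P_j|}\Big)^k.
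\]
So $\delta$ is bounded below.

Next let $\eta$ be the distance from $P_1$ to $\partial D$. The domain $D$ lies in a half-space whose boundary is at distance $\eta$ from $P_1$. Brownian motion from $P_1$ leaves $B(P_1,\sqrt\eta)$ before leaving this half-space with a probability that tends to $0$ as $\eta\to0$, by scaling. Hence
\[
\omega_{D,\mu}\big(B(P_1,\sqrt\eta)\big)\ge a_1-o(1),\qquad\text{while}\qquad \alpha_D\big(B(P_1,\sqrt\eta)\big)=o(1),
\]
with errors that do not depend on $D$. So $\eta$ is bounded below as well.

By convexity, $D$ now contains a fixed domain $D'$, the convex hull of two balls centered at $0$ and $P_1$. Therefore $G\ge a_1G_{D',\delta_{P_1}}$, and the right-hand side has a positive lower bound on a fixed ball around $0$. The required bound follows from \eqref{eq:threshold}. \qed

\section{Explicit cases}

\subsection{The critical radius}\label{sec:one}
The kernel $g(\theta,\eta)$ increases with $\theta\cdot\eta$, so it is smallest at $\theta=-\eta$. The substitution $s=r/(1+r)$ gives, as $L\to\infty$,
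\[
\int_0^L\frac{r^{k-1}}{(1+r)^k}\,dr=\int_0^{L/(1+L)}\frac{s^{k-1}}{1-s}\,ds=\log L-\sum_{i=1}^{k-1}\frac1i+o(1).
\]
Also $\int_0^L\max(r,1)^{-k}r^{k-1}dr=1/k+\log L$ for $L\ge1$. Thus $g(-\eta,\eta)=-\sum_{i=1}^k1/i$, which proves \eqref{eq:one}.

For $d=3$ the integral \eqref{eq:g} is elementary, and $g(\theta,\eta)=\log(4/|\theta-\eta|^2)-1$. The critical radius of a general source measure in $\RR^3$ is therefore
\[
R_*=\frac e4\,\max_{\theta\in S}\ \prod_{j=1}^m\big(|P_j|\,|\theta-\theta_j|^2\big)^{a_j}.
\]

\subsection{Jordan domains: Proof of Theorem~\ref{thm:plane}}\label{sec:plane}
By Carath\'eodory's theorem $F$ extends to a homeomorphism of the closures. So $\log(F(z)/z)$ has a holomorphic branch that is continuous on $\overline\DD$. Let $I$ be an arc of the unit circle, parametrized by $z=e^{it}$. The angle subtended by $F(I)$ is the increment along $I$ of
\[
t+\operatorname{Im}\log\frac{F(z)}z.
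\]
By conformal invariance, $2\pi\omega_D(P_j,F(I))$ is the increment along $I$ of
\[
\arg\frac{z-z_j}{1-\bar z_jz}=t-2\operatorname{Im}\log(1-\bar z_jz).
\]
Adding \eqref{eq:arc} over two complementary arcs gives $\sum a_j=1$. Given this, \eqref{eq:arc} says precisely that
\[
\log\frac{F(z)}z+2\sum_ja_j\log(1-\bar z_jz)
\]
has constant imaginary part on the circle. That happens if and only if the function is constant, which is \eqref{eq:F}.

Now suppose that the weights are positive with sum $1$, and define $F$ by \eqref{eq:F}. Then
\[
\operatorname{Re}\frac{zF'(z)}{F(z)}=\sum_ja_j\operatorname{Re}\frac{1+\bar z_jz}{1-\bar z_jz}>0
\]
in a disc of radius larger than $1$. So $F$ is starlike and univalent in that disc \cite[Chapter 2]{Dur}, and $F(\DD)$ is an analytic Jordan domain. \qed

\subsection{Lima\c{c}ons: Proof of Corollary~\ref{cor:limacon}}\label{sec:limacon}
The argument leading to \eqref{eq:graph} is also valid for $d=2$, so a balanced domain is a Jordan domain. Normalize the conformal map so that $F(q)=1$ with $0<q<1$. By Theorem~\ref{thm:plane}, the balanced domains are exactly the images of $\DD$ under the maps
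\[
F(z)=\frac{(1-q^2)^2}{q}\,\frac{z}{(1-qz)^2},\qquad 0<q<1.
\]
Substitute $z=(\zeta+q)/(1+q\zeta)$ with $\zeta=e^{it}$. The boundary curve becomes
\[
\frac{(\zeta+q)(1+q\zeta)}{q}=e^{it}\,\frac{|1+qe^{it}|^2}{q}=e^{it}\big(q+q^{-1}+2\cos t\big).
\]
The function $\log|1+qe^{it}|$ has mean zero, so the mean radius is $R=1/q$.

Finally, put $\lambda=R+R^{-1}>2$. The curvature of $r=\lambda+2\cos t$ has the sign of
\[
r^2+2(r')^2-rr''=\lambda^2+6\lambda\cos t+8.
\]
The minimum of this expression is $(\lambda-2)(\lambda-4)$. The domain is therefore convex if and only if $\lambda\ge4$, that is, $R\ge2+\sqrt3$. \qed

\end{document}
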